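\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\csf}[1]{\mathbf{X}_{#1}}
\newcommand{\gdp}[1]{\mathbf{G}_{#1}}
\newcommand{\hdp}[1]{\mathbf{H}_{#1}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\isom}{\cong}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Chromatic symmetric functions and the centroid of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tree on $n$ vertices has a vertex whose deletion leaves components of order at most $n/2$. We study Stanley's tree isomorphism problem by asking what happens when $n/2$ is lowered.
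First, we prove that a tree is determined by its chromatic symmetric function if these components have order at most $(n+1)/3$ and the largest one is unique. The components are otherwise arbitrary.
Second, we reach the same conclusion if three of the largest components are isomorphic, or if the deleted vertex is replaced by a sufficiently long path of vertices of degree two.
Third, we prove for all trees that the generalized degree polynomial determines the degree sequence of every tree obtained by repeatedly deleting all leaves.
Stanley's problem in full remains open.
\end{abstract}
\maketitle

\section{Introduction}

The \defterm{chromatic symmetric function} (CSF) of a graph $G$, written $\csf{G}$, records how many proper colorings of $G$ use each color a prescribed number of times. In the paper that introduced it, Stanley \cite{Stanley} asked whether two trees with the same CSF must be isomorphic. We say that a tree $T$ is \defterm{determined by its CSF} if $\csf{T'}=\csf{T}$ implies $T'\isom T$ for every tree $T'$.

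This property has been checked for all trees on at most 29 vertices \cite{HeilJi}. It has been proved for spiders \cite{MMW}, caterpillars \cite{AZ,LS}, trees with exactly two vertices of degree at least three \cite{WYZ}, trees of diameter at most five \cite{ADOZ,GOT}, and proper trees satisfying a distinctness condition on the numbers of adjacent leaves \cite{Zeng,Awan}. Each of these results constrains the shape of the tree throughout. On the other hand, Orellana and Tomba \cite{OT} have shown that the case of proper trees is as hard as the general one.

A second line of work asks which invariants of an arbitrary tree can be read from its CSF. Aliste-Prieto, Martin, Wagner and Zamora \cite{AMWZ} proved that the CSF determines Crew's generalized degree polynomial. Liu and Tang \cite{LT} then extracted several local statistics from that polynomial, including the joint distribution of the degree of a vertex and its number of adjacent leaves.

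Our starting point is that the rooted version of Stanley's problem has been solved, by unique factorization \cite{AdMZ21,LW}. A tree comes with a natural root, its centroid, whose relevance to the CSF was recognized by Orellana and Scott \cite{OS}. We show that the CSF determines the rooted polynomial at the centroid up to an error of small degree, and we give conditions under which the error must vanish. The \defterm{branches} at a vertex $c$ are the components of $T-c$, each rooted at its neighbor of $c$.

We do not settle Stanley's question. We prove the following.

First, a tree on $n$ vertices is determined by its CSF if it has a vertex with a unique largest branch, and that branch has at most $(n+1)/3$ vertices (Corollary~\ref{cor:third}). Every tree has a vertex whose branches have at most $n/2$ vertices. Our hypothesis concerns only the sizes of the branches, not their diameters, degrees or shapes, and it holds for a proportion at least $cn^{-1/2}$ of all trees, for a constant $c>0$. The corollary follows from Theorem~\ref{thm:main}, whose hypothesis can be read directly from the coefficients of the CSF indexed by two-part partitions. The proof is in Section~\ref{sec:main}.

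Second, we treat two situations that this criterion misses. A tree is determined by its CSF if three of the largest branches at some vertex are isomorphic (Theorem~\ref{thm:triple}). It is also determined if it contains a path of $r$ vertices of degree two whose deletion leaves components of order at most $r+2$ (Theorem~\ref{thm:path}). These results are proved in Sections~\ref{sec:triple} and~\ref{sec:path}.

Third, for every tree and every $h$, the generalized degree polynomial determines the degree sequence of the tree that remains after $h$ rounds of deleting all leaves (Theorem~\ref{thm:prune}). The case $h=1$ follows from \cite{LT}. The proof is in Section~\ref{sec:prune}.

In the last section we explain why the constant $1/3$ is a limit of the method, and we list the cases that remain.

\section{Background}\label{sec:background}

Trees are finite and have at least one vertex. We write $|T|$ for the number of vertices of $T$. The branches of a rooted tree are the branches at its root.

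\subsection{The chromatic symmetric function}

Let $p_j$ be the $j$th power-sum symmetric function, and set $q_j=(-1)^{j-1}p_j$. The $q_j$ are algebraically independent and generate the ring $\Lambda$ of symmetric functions over $\Qq$. Put
\[\Lambda_{\leq s}=\Lambda_{<s+1}=\Qq[q_1,\dots,q_s].\]
For a tree $T=(V,E)$, Stanley's power-sum expansion \cite[Thm.~2.5]{Stanley} reads
\begin{equation}\label{eq:stanley}
\csf{T}=\sum_{F\subseteq E}\ \prod_{K}q_{|K|},
\end{equation}
where $K$ runs over the components of $(V,F)$.

\subsection{The rooted polynomial}

Let $A$ be a rooted tree. Define $R_A\in t\Lambda[t]$ by the sum \eqref{eq:stanley}, with the factor $q_{|K|}$ replaced by $t^{|K|}$ when $K$ contains the root. This is a form of the rooted $U$-polynomial of \cite{AdMZ21}. Set
\[B_A=R_A+\csf{A},\]
and let $L\colon t\Lambda[t]\to\Lambda$ be the $\Lambda$-linear map with $L(t^j)=q_j$. Each edge at the root either belongs to $F$ or does not. Hence, if $A_1,\dots,A_d$ are the branches of $A$, then
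\begin{equation}\label{eq:recursion}
R_A=t\,B_{A_1}\cdots B_{A_d},\qquad \csf{A}=L(R_A).
\end{equation}
Throughout, $\deg$ applied to a polynomial or rational function means degree in $t$.

The next lemma is essentially contained in \cite{AdMZ21,LW}. We include the short proof.

\begin{lemma}\label{lem:rooted}
Let $A$ be a rooted tree with $a$ vertices.
\begin{enumerate}
\item The polynomials $R_A$ and $B_A-q_a$ lie in $\Lambda_{<a}[t]$ and are monic of degree $a$.
\item The polynomial $B_A$ is irreducible in $\Lambda[t]$.
\item The polynomial $R_A$ determines $A$ up to isomorphism of rooted trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $F=E$ has a component with $a$ vertices, which gives (1). A polynomial of degree one in $q_a$ with leading coefficient $1$ is irreducible, which gives (2). By \eqref{eq:recursion} and unique factorization, $R_A$ determines the multiset of the $B_{A_i}$. Dropping the constant term of $B_{A_i}$ leaves $R_{A_i}$, so (3) follows by induction.
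\end{proof}

\subsection{Edge weights and the centroid}

Let $T$ be a tree with $n\geq2$ vertices. The \defterm{sides} of an edge $e$ are the two components of $T-e$, and the \defterm{weight} of $e$ is the order of a smaller side. By \eqref{eq:stanley}, the number of edges of weight $a\leq n/2$ is the coefficient of $q_aq_{n-a}$ in $\csf{T}$. So the CSF determines $n$ and the following three numbers:
\begin{align*}
m&=\text{the largest weight of an edge},\\
k&=\text{the number of edges of weight $m$},\\
s&=\text{the largest weight of an edge that is less than $m$ (or $0$ if there is none)}.
\end{align*}

Suppose that $2m<n$, and orient each edge toward its larger side. No vertex has two outgoing edges, so there is exactly one sink $c$, the \defterm{centroid}. It is the only vertex all of whose branches have fewer than $n/2$ vertices. When $T$ is rooted at $c$, the weight of an edge is the order of the subtree below it. In particular, the largest branches at $c$ have $m$ vertices and there are $k$ of them. The other branches, and the branches of the largest branches, have at most $s$ vertices.

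\begin{example}\label{running}
Let $T$ be the spider with legs of lengths $2,1,1$. Then $(n,m,k,s)=(5,2,1,1)$. At the centroid,
\[R_T=t\,(t+q_1)^2\,(t^2+q_1t+q_1^2+q_2)=t^5+3q_1t^4+(4q_1^2+q_2)t^3+\cdots,\]
and applying $L$ gives
\[\csf{T}=q_5+3q_4q_1+4q_3q_1^2+q_3q_2+2q_2^2q_1+4q_2q_1^3+q_1^5.\]
The coefficients of $t^5,t^4,t^3$ in $R_T$ reappear as the coefficients of $q_5,q_4,q_3$ in $\csf{T}$. The remaining two coefficients of $R_T$ have been added together.
\end{example}

\subsection{The generalized and half-generalized degree polynomials}

For $W\subseteq V(T)$, let $e(W)$ and $d(W)$ count the edges with two ends and with exactly one end in $W$, respectively. The \defterm{generalized degree polynomial} and the \defterm{half-generalized degree polynomial} are
\[\gdp{T}(x,y,z)=\sum_{W\subseteq V(T)}x^{|W|}y^{d(W)}z^{e(W)},\qquad \hdp{T}(y,z)=\sum_{S}y^{d(S)}z^{e(S)},\]
where $S$ runs over the vertex sets of subtrees. Both are determined by $\csf{T}$ \cite{AMWZ,WYZ}.

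\section{The chromatic symmetric function determines trees with small branches}\label{sec:main}

In this section we bound the part of the rooted polynomial that the CSF fails to record, and we deduce the main theorem.

Suppose that $\csf{T}=\csf{T'}$ and $2m<n$. Root both trees at their centroids. Let $A_1,\dots,A_k$ be the largest branches of $T$, and put $C_i=B_{A_i}-q_m$. By \eqref{eq:recursion},
\begin{equation}\label{eq:factor}
R_T=G\prod_{i=1}^k B_{A_i}=G\prod_{i=1}^k(q_m+C_i).
\end{equation}
Here $G\in t\Lambda_{\leq s}[t]$ is monic of degree $n-km$, and each $C_i\in\Lambda_{<m}[t]$ is monic of degree $m$. Primes denote the corresponding objects for $T'$. Let $e_j$ be the $j$th elementary symmetric polynomial in $C_1,\dots,C_k$, and set
\begin{equation}\label{eq:H}
H=R_T-R_{T'}=\sum_{j=0}^k q_m^{\,k-j}\,(Ge_j-G'e_j').
\end{equation}
By Lemma~\ref{lem:rooted}, if $H=0$ then $T\isom T'$.

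\begin{lemma}\label{lem:error}
The polynomial $H$ is divisible by $t$ and has degree at most $m$. The same is true of each polynomial $Ge_j-G'e'_j$.
\end{lemma}

\begin{proof}
The coefficients of $H$ lie in $\Lambda_{\leq m}$. So for $i>m$, the coefficient of $t^i$ in $H$ equals the coefficient of $q_i$ in $L(H)$. But $L(H)=\csf{T}-\csf{T'}=0$, which proves the degree bound. Divisibility by $t$ is clear. Since $Ge_j-G'e_j'$ does not involve $q_m$, it is the coefficient of $q_m^{\,k-j}$ in $H$, and it inherits both properties.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a tree with $n\geq 2$ vertices, and let $m,k,s$ be as in Section~\ref{sec:background}. If
\[n\geq(k+1)m+s,\]
then $T$ is determined by its CSF.
\end{theorem}

\begin{proof}
Let $\csf{T'}=\csf{T}$. If $s=0$, then every edge has the same weight as a leaf edge, so both trees are stars. Assume that $s\geq1$. Then $2m<n$, the notation above applies, and
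\begin{equation}\label{eq:degG}
\deg G=n-km\geq m+s>m.
\end{equation}
\smallskip

\underline{Claim 1: $\deg(G-G')\leq s$.}
\smallskip

Call $q_j$ \emph{large} if $j>s$. For $f=\sum_j f_jt^j$ in $t\Lambda_{\leq s}[t]$, the element $L(f)$ has degree at most one in the large variables, with linear part
\[L_1(f)=\sum_{j>s}f_jq_j.\]
If $f$ is monic of degree greater than $s$, then $L_1(f)$ is irreducible, because its last variable occurs linearly with coefficient $1$.

Both $G$ and the $R_{A_i}$ lie in $t\Lambda_{\leq s}[t]$. Substituting $B_{A_i}=R_{A_i}+L(R_{A_i})$ into \eqref{eq:factor} gives
\[\csf{T}=\sum_{I\subseteq\{1,\dots,k\}}L\Big(G\prod_{i\in I}R_{A_i}\Big)\prod_{i\notin I}L(R_{A_i}).\]
The summand indexed by $I$ has degree at most $k+1-|I|$ in the large variables. Taking the part of degree $k+1$ for both trees, we obtain
\[L_1(G)\prod_{i=1}^kL_1(R_{A_i})=L_1(G')\prod_{i=1}^kL_1(R_{A'_i}).\]
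All the factors are irreducible. By \eqref{eq:degG}, only the first factor on each side involves $q_{n-km}$, and it does so with coefficient $1$. Therefore $L_1(G)=L_1(G')$, which is Claim~1.
\smallskip

\underline{Claim 2: $e_1=e_1'$ and $G=G'$.}
\smallskip

Write
\begin{equation}\label{eq:e1}
G(e_1-e_1')=(Ge_1-G'e_1')-(G-G')e_1'.
\end{equation}
By Lemma~\ref{lem:error} and Claim~1, the right side has degree at most $m+s$, and $m+s\leq\deg G$. So $e_1-e_1'$ does not involve $t$. On the other hand,
\[e_1-e_1'=D+L(D),\qquad\text{where } D=\sum_i(R_{A_i}-R_{A_i'}).\]
Since $D$ is divisible by $t$, it follows that $D=0$, and hence $e_1=e_1'$.

Now \eqref{eq:e1} shows that $(G-G')e_1'$ has degree at most $m$. The polynomial $e_1'$ has degree exactly $m$, with leading coefficient $k$. Thus $G-G'$ is constant in $t$. It is also divisible by $t$, so it vanishes. This proves Claim~2.
\smallskip

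Finally, Lemma~\ref{lem:error} gives $\deg G(e_j-e_j')\leq m<\deg G$ for every $j$. So $e_j=e_j'$ for every $j$, and $H=0$.
\end{proof}

\begin{corollary}\label{cor:third}
Let $T$ be a tree with $n$ vertices. Suppose that some vertex has a unique largest branch, and that this branch has at most $(n+1)/3$ vertices. Then $T$ is determined by its CSF.
\end{corollary}

\begin{proof}
We may assume that $n\geq3$. Then $(n+1)/3<n/2$, so the vertex is the centroid and $k=1$. Since $s\leq m-1$, we have $2m+s\leq3m-1\leq n$.
\end{proof}

The spider of Example~\ref{running} meets this bound with equality. Theorem~\ref{thm:main} also applies to trees with $m$ close to $n/2$, provided that $k=1$ and $s\leq n-2m$.

\begin{corollary}
There is a constant $c>0$ such that, for all large $n$, Corollary~\ref{cor:third} applies to a proportion at least $cn^{-1/2}$ of the unlabeled trees on $n$ vertices.
\end{corollary}

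\begin{proof}
By Otter's theorem \cite{Otter}, there is a constant $\alpha$ such that the numbers of rooted and unrooted trees on $n$ vertices are $\Theta(\alpha^nn^{-3/2})$ and $\Theta(\alpha^nn^{-5/2})$, respectively. There are $\Theta(n^3)$ sets of four distinct integers in $[n/5,n/3]$ with sum $n-1$. For each set, join a new vertex to the roots of four rooted trees of those orders. The new vertex is the centroid, so different choices give non-isomorphic trees. We obtain $\Theta(n^3\cdot\alpha^nn^{-6})$ trees, and Corollary~\ref{cor:third} applies to all of them.
\end{proof}

\section{Trees with several largest branches}\label{sec:triple}

Theorem~\ref{thm:main} says nothing when the largest branches contain nearly all the vertices. In this section we prove two results that do apply there. The first rests on the principle behind Newton's inequalities: a real-rooted polynomial with nonzero constant term cannot have both of its next two coefficients very small.

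\begin{theorem}\label{thm:triple}
Suppose that three of the largest branches at some vertex of $T$ are isomorphic as rooted trees. Then $T$ is determined by its CSF.
\end{theorem}

\begin{proof}
The vertex in question is the centroid, and $2m<n$. Let $\csf{T'}=\csf{T}$. We use the notation of Section~\ref{sec:main}, numbered so that $C_1=C_2=C_3$.

Suppose that $H\neq0$. Write $H=\sum_{l=0}^{u} h_lq_m^l$, with $h_l\in\Lambda_{<m}[t]$ and $h_u\neq0$. By Lemma~\ref{lem:error}, we have $\deg h_l\leq m$ for all $l$, and $\deg h_u\geq1$. Substitute $q_m=Y-C_1$, where $Y$ is a new variable, and expand the result as $\sum_iP_iY^i$. Thus
\[P_i=\sum_{l=i}^{u}\binom li h_l(-C_1)^{l-i}.\]
For $i\leq u$, the term with $l=u$ has degree $\deg h_u+(u-i)m$, and every other term has degree at most $(u-i)m$. Therefore
\begin{equation}\label{eq:P}
P_0\neq0,\qquad \deg(P_1/P_0)\leq-m,\qquad\deg(P_2/P_0)\leq-2m.
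\end{equation}

The substitution makes $R_T$ divisible by $Y^3$. Put $D_j=C_j'-C_1$. Since $C'_j$ and $C_1$ are monic of degree $m$, we have $\deg D_j\leq m-1$. By \eqref{eq:factor} and \eqref{eq:H},
\[-G'\prod_{j=1}^k(Y+D_j)\equiv P_0+P_1Y+P_2Y^2\pmod{Y^3}.\]
So no $D_j$ vanishes, and the first two elementary symmetric polynomials in the $1/D_j$ are $P_1/P_0$ and $P_2/P_0$. Consequently
\[\sum_{j=1}^k\frac1{D_j^2}=\Big(\frac{P_1}{P_0}\Big)^2-2\,\frac{P_2}{P_0}.\]
The right side has degree at most $-2m$ by \eqref{eq:P}. On the left, every term has degree at least $-2(m-1)$, and its leading coefficient is the square of a nonzero element of $\Qq(q_1,\dots,q_{m-1})$. A nonempty sum of such squares is nonzero, as one sees by substituting suitable rational numbers. So the left side has degree at least $-2(m-1)$, a contradiction.
\end{proof}

\begin{corollary}
A tree is determined by its CSF if it has an automorphism of odd order that fixes exactly one vertex.
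\end{corollary}

\begin{proof}
We may assume that the tree has an edge. The automorphism permutes the branches at the fixed vertex. It fixes none of them, since it would then fix a root. So every orbit of branches has at least three members.
\end{proof}

When there are very many branches, the half-generalized degree polynomial is already enough. The factorization used below is a version of the argument of Gordon and McMahon \cite{GM}.

\begin{proposition}\label{prop:degree}
Suppose that some vertex of $T$ has degree greater than the order of each of its branches. Then $T$ is determined by its CSF. In particular, this holds if all the branches at some vertex have fewer than $\sqrt{n-1}$ vertices.
\end{proposition}

\begin{proof}
A vertex as in the hypothesis is the centroid $c$, because $n$ is at least its degree plus the order of its largest branch. Thus $2m<n$. Let $\csf{T'}=\csf{T}$. The degree sequences agree \cite{MMW}, and every vertex of $T'$ other than its centroid has degree at most $m$. So the centroid of $T'$ also has degree greater than $m$.

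The number $d(S)+e(S)$ counts the edges that meet $S$. In either tree, it exceeds $m$ exactly when the subtree $S$ contains the centroid. Hence the terms of $\hdp{T}$ of total degree greater than $m$ give $r_T$, and $r_T=r_{T'}$, where for a rooted tree $A$ with branches $A_i$ we put
\[r_A=\sum_{S\ni\text{root}}y^{d(S)}z^{e(S)}=\prod_i(y+z\,r_{A_i}).\]
Each factor is monic in $z$, has constant term $y$, and has all its non-leading coefficients divisible by $y$. It is therefore irreducible by Eisenstein's criterion. By induction, $r_A$ determines $A$.

For the last assertion, the degree of the vertex is at least $n-1$ divided by the order of its largest branch.
\end{proof}

\section{Trees separated by a long path}\label{sec:path}

In this section we replace the separating vertex by a path. Call a path in $T$ \defterm{bare} if all its vertices have degree two in $T$. The role of the $q_j$ is now played by the path basis of Cho and van Willigenburg \cite{CvW}. Let $\pi_j$ be the CSF of the path on $j$ vertices. By \eqref{eq:stanley}, $\pi_j-q_j\in\Lambda_{<j}$. So for every $r$, the $\pi_j$ with $j>r$ are algebraically independent over $\Lambda_{\leq r}$.

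Define a $\Lambda$-linear operator and a bilinear form on $\Lambda[t]$ by
\[Jf=tf+L(tf),\qquad\langle f,g\rangle=L(tfg).\]
The operator is self-adjoint, because $\langle Jf,g\rangle=L(t^2fg)+L(tf)L(tg)$. For every rooted tree $A$ we have $J(R_A/t)=B_A$. In particular, for $j\geq1$, the polynomial $J^j1$ is $B_A$ for the $j$-vertex path rooted at an end. Thus $J^j1$ is monic of degree $j$, and $\langle1,J^j1\rangle=\pi_{j+1}$, for all $j\geq0$.

It follows that for each rooted tree $A$ on $a$ vertices, there is a unique monic $\gamma_A\in\Lambda_{<a}[z]$ of degree $a-1$ in $z$ such that
\[R_A/t=\gamma_A(J)1.\]
By Lemma~\ref{lem:rooted}, $\gamma_A$ determines $A$.

\begin{lemma}\label{lem:gamma}
If $A$ has at least two branches, then $\gamma_A$ is irreducible and is not equal to $z$.
\end{lemma}

\begin{proof}
Every branch has at most $a-2$ vertices, so $R_A/t\in\Lambda_{<a-1}[t]$. The polynomial $J^{a-1}1-q_{a-1}$ lies in the same ring, and both are monic of degree $a-1$. Their difference is therefore a $\Lambda_{<a-1}$-linear combination of $1,J1,\dots,J^{a-2}1$. Hence $\gamma_A+q_{a-1}\in\Lambda_{<a-1}[z]$, and $\gamma_A$ is linear in $q_{a-1}$ with coefficient $-1$.
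\end{proof}

Suppose that deleting a bare path on $r\geq1$ vertices from $T$ leaves the components $C$ and $D$, rooted at their neighbors of the path. Root $T$ at the vertex of the path that is adjacent to $C$. Then \eqref{eq:recursion} and self-adjointness give
\begin{equation}\label{eq:path}
\csf{T}=\langle B_C,\,J^{r-1}B_D\rangle=M\big(z^{r+2}\gamma_C\gamma_D\big),
\end{equation}
where $M$ is the $\Lambda$-linear map with $M(z^j)=\pi_j$.

\begin{theorem}\label{thm:path}
Suppose that $T$ has a bare path on $r\geq1$ vertices whose deletion leaves two components of order at most $r+2$. Then $T$ is determined by its CSF.
\end{theorem}

\begin{proof}
Extending the path preserves the hypothesis, so assume that it is a maximal bare path, with components $C$ and $D$. Note that $n\leq3r+4$.

Let $\csf{T'}=\csf{T}$. Liu and Tang \cite[Thm.~3.4(iv)]{LT} proved that the generalized degree polynomial determines the number of bare paths of each order. So $T'$ has a maximal bare path on $r'\geq r$ vertices, with components $C'$ and $D'$. By maximality, each of $C,D,C',D'$ either is a single vertex or has at least two branches.
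\smallskip

\underline{Claim: $C'$ and $D'$ have at most $r+2$ vertices.}
\smallskip

Suppose that $b=|D'|\geq r+3$. Then $|C'|\leq r+1$ and $b\leq2r+3$. Put $u=n-b+1=r'+|C'|+1$, so that
\[r+2\leq u\leq n-r-2.\]
The CSF determines the multiset of orders of sides of edges, so it suffices to show that the two trees have different numbers of sides of order $u$.

In $T$, the $r+1$ edges that meet the bare path have sides of all the orders $|C|,\dots,|C|+r$, and also sides of all the orders $|D|,\dots,|D|+r$. Both ranges contain $u$, so there are at least two sides of order $u$.

In $T'$, there are three kinds of edges.
\begin{itemize}
\item An edge of $C'$ has one side of order less than $|C'|<u$ and one of order greater than $r'+b\geq u$.
\item For an edge that meets the bare path, the side containing $C'$ has order less than $u$. The other side has order $u$ for at most one such edge, and only if $u\geq b$.
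\item For an edge of $D'$, the side contained in $D'$ has order at most $b-2$, because $D'$ has at least two branches. So the other side has order greater than $u$. A side of order $u$ contained in $D'$ can exist only if $u<b$. Two such sides would be disjoint, which is impossible since $2u>b$.
\end{itemize}
Thus $T'$ has at most one side of order $u$, which proves the claim.
\smallskip

All four polynomials $\gamma_C,\gamma_D,\gamma_{C'},\gamma_{D'}$ now lie in $\Lambda_{\leq r+1}[z]$. Comparing the coefficients of $\pi_j$ for $j\geq r+2$ in \eqref{eq:path}, we get
\[\gamma_C\gamma_D=z^{r'-r}\gamma_{C'}\gamma_{D'}.\]
By Lemma~\ref{lem:gamma}, each of the four is either $1$ or a monic irreducible polynomial other than $z$. Hence $r'=r$ and $\{\gamma_C,\gamma_D\}=\{\gamma_{C'},\gamma_{D'}\}$ as multisets, so $T\isom T'$.
\end{proof}

\section{The generalized degree polynomial determines the degree sequences of the pruned trees}\label{sec:prune}

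In this section $T$ is an arbitrary tree. Set $T_0=T$, and let $T_h$ be obtained from $T_{h-1}$ by deleting all its leaves. Liu and Tang \cite{LT} studied $\gdp{T}$ by expanding it around $z=y^2$, where it factors over the vertices. We use the same expansion, but we let $x$ vary with $z$ in such a way that the first $h$ layers of the tree drop out.

\begin{theorem}\label{thm:prune}
For every $h\geq0$, the polynomial $\gdp{T}$ determines the degree sequence of $T_h$. Consequently, so does $\csf{T}$.
\end{theorem}

\begin{proof}
We induct on $h$. The case $h=0$ is given by the coefficient of $x$ in $\gdp{T}$. Let $h\geq1$. The degree sequence of $T_{h-1}$ determines $n_h=|T_h|$, and we may assume that $n_h\geq2$.

Root each component of $T-V(T_h)$ at its vertex adjacent to $T_h$. The \defterm{height} of a rooted tree $A$ is the number of vertices on a longest path starting at the root. Let $N(A)$ be the number of such paths. Every component has height at most $h$, and every leaf of $T_h$ is adjacent to a component of height exactly $h$. For $v\in V(T_h)$, let $d_v$ be the degree of $v$ in $T_h$, and put
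\[f_v(\xi)=\prod_A\big(1+N(A)\xi\big),\]
where $A$ runs over the components of height $h$ adjacent to $v$.

We work in $\Qq(y,\xi)[[\eta]]$. Set
\[\tau=\frac{y\eta}{y-1},\qquad\sigma=\frac{\tau}{1-y},\qquad\lambda=\frac{1-\tau\sigma^{h-1}\xi}{1+\tau}.\]
Since $d(W)+2e(W)$ is the sum of the degrees $d_T(v)$ over $v\in W$, we have
\begin{equation}\label{eq:Z}
Z:=\gdp{T}\big(-\lambda/y,\ y,\ y^2(1+\eta)\big)=\sum_{W\subseteq V(T)}(1+\eta)^{e(W)}\prod_{v\in W}\big(-\lambda y^{d_T(v)-1}\big).
\end{equation}
We will prove that
\begin{equation}\label{eq:limit}
Z=\tau^{\,n-n_h}\Big(\prod_{v\in V(T_h)}\big(f_v(\xi)-y^{d_v-1}f_v(y\xi)\big)+O(\eta)\Big).
\end{equation}

Let $A$ consist of a vertex outside $T_h$ and all its descendants. Sum the contributions to \eqref{eq:Z} of the vertices of $A$, the edges of $A$, and the edge above $A$. Call the result $Z_A$ if the parent of $A$ is not in $W$, and $Z_A\phi_A/y$ if it is. With $C$ running over the branches of $A$, we have
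\[Z_A=\Big(1-\lambda\prod_C\phi_C\Big)\prod_CZ_C,\qquad \frac{Z_A\phi_A}{y}=\Big(1-(1+\eta)\lambda\prod_C\phi_C\Big)\prod_CZ_C.\]
Define $\theta_A$ by
\begin{equation}\label{eq:theta}
1-\tau\theta_A=(1-\tau\sigma^{h-1}\xi)\prod_C\phi_C.
\end{equation}
Using $y(\tau-\eta)=\tau$, the two recurrences become
\begin{equation}\label{eq:phi}
Z_A=\frac{\tau(1+\theta_A)}{1+\tau}\prod_CZ_C,\qquad\phi_A=\frac{1+y(1+\eta)\theta_A}{1+\theta_A}.
\end{equation}

We claim that if $A$ has height $j\leq h$, then
\begin{equation}\label{eq:height}
\theta_A=N(A)\,\xi\,\sigma^{h-j}+O(\eta^{h-j+1}).
\end{equation}
In particular $1+\theta_A$ is a unit, so $\phi_A$ is well defined. For $j=1$, the claim is immediate from \eqref{eq:theta}. For $j\geq2$, induction gives $\theta_C=O(\eta^{h-j+1})$ for every branch $C$, so
\[\phi_C=1+(y-1)\theta_C+O(\eta^{h-j+2}).\]
Moreover, $N(A)$ is the sum of $N(C)$ over the branches of height $j-1$, and $\tau\sigma^{h-1}=O(\eta^{h-j+2})$. Thus \eqref{eq:theta} gives
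\[\tau\theta_A=(1-y)N(A)\,\xi\,\sigma^{h-j+1}+O(\eta^{h-j+2}),\]
which is \eqref{eq:height}.

Now let $A$ be a component of $T-V(T_h)$, and set $\eta=0$. By \eqref{eq:phi} and \eqref{eq:height}, the pair $(Z_A/\tau^{|A|},\,\phi_A)$ becomes
\[\Big(1+N(A)\xi,\ \frac{1+yN(A)\xi}{1+N(A)\xi}\Big)\]
if $A$ has height $h$, and $(1,1)$ otherwise. Also $\lambda$ becomes $1$. Summing over all the components in \eqref{eq:Z} gives
\[Z=\prod_AZ_A\sum_{W\subseteq V(T_h)}(1+\eta)^{e(W)}\prod_{v\in W}\Big(-\lambda y^{d_v-1}\prod_{A\text{ adjacent to }v}\phi_A\Big).\]
At $\eta=0$ the sum over $W$ factors, and we obtain \eqref{eq:limit}.

So $\gdp{T}$ determines the product in \eqref{eq:limit}. If $d_v\geq2$, then the factor for $v$ has constant term $1-y^{d_v-1}$ as a polynomial in $\xi$. If $d_v=1$, then its lowest term is $(1-y)f_v'(0)\xi$, and $f_v'(0)>0$. The lowest term of the product is therefore a positive integer times
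\[\xi^\ell(1-y)^\ell\prod_{v\colon d_v\geq2}(1-y^{d_v-1}),\]
where $\ell$ is the number of leaves of $T_h$. This determines $\ell$. The polynomials $1-y^j$ are multiplicatively independent, so it determines the other degrees as well.
\end{proof}

For instance, the CSF detects whether $T_h$ is a path, and hence whether $T$ is a lobster (the case $h=2$).

\section{Further remarks}

\subsection{The constant one third}

When $s\geq1$, the proof of Theorem~\ref{thm:main} applies to trees whose vertices carry positive integer weights. One measures components by total weight, and replaces the factor $t$ in \eqref{eq:recursion} by $t^w$, where $w$ is the weight of the root.

In that setting the theorem is sharp to within an additive constant. For $a\geq2$, consider the weighted paths
\[(a,\,1,\,a,\,a+1,\,1)\qquad\text{and}\qquad(a,\,a+1,\,1,\,a,\,1).\]
In the notation of Billera, Thomas and van Willigenburg \cite{BTvW}, these are $(1,2)\circ(a,1)$ and $(2,1)\circ(a,1)$, so they have the same polynomial \eqref{eq:stanley}. They are not isomorphic. Here $n=3a+3$, $m=a+2$, $k=1$ and $s=a+1$, so that $n=2m+s-2$. Any substantial improvement on $1/3$ must therefore use the fact that all vertices have the same weight.

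\subsection{The remaining ties}

Suppose that $T$ has a vertex whose branches have at most $n/3$ vertices, and that $T$ is not determined by its CSF. By the results above, all of the following hold:
\begin{itemize}
\item there are at least two largest branches;
\item the other branches have fewer than $m+s-1$ vertices in total;
\item no three largest branches are isomorphic;
\item the centroid has degree at most $m$.
\end{itemize}
In this situation Lemma~\ref{lem:error} says that two polynomials in $q_m$, each a product of linear factors, nearly agree. This resembles the Prouhet--Tarry--Escott problem, which has appeared before in connection with the CSF \cite{AdMZ17}. We have not been able to exclude it.

\begin{question}
Can the uniqueness hypothesis be removed from Corollary~\ref{cor:third}?
\end{question}

\subsection{Recovering a single branch}

Suppose that $\csf{T}=\csf{T'}$ and $2m<n$, and that the two centroids have a largest branch $A$ in common. Then $H$ is divisible by $tB_A$, which has degree $m+1$. So $H=0$ by Lemma~\ref{lem:error}, and $T\isom T'$. For trees with $2m<n$, Stanley's question is therefore equivalent to the following one.

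\begin{question}
Must two trees with the same CSF have a largest branch in common at their centroids?
\end{question}

\end{document}
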